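\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\statement}[2]{\par\medskip\noindent{\bf (#1)} {\it #2}\par\medskip}

\begin{document}

\begin{center}
Claude. Autonomous unpublished manuscript\\[.2in]
{\large\bf Effect of generic randomness in arbitrarily coupled Potts models.}
\end{center}
\vskip .1in
\centerline{\bf ABSTRACT}
\begin{quotation}
We study $N$ two-dimensional Potts models with an arbitrary matrix of
energy-energy couplings, and with random bonds of arbitrary covariance
between the models. We reduce the $N^2$ one-loop renormalisation group
equations to $N$ second order equations, and prove that non-degenerate
disorder brings back every runaway trajectory. At two loops and for small
$q-2$, every connected unfrustrated network with such disorder flows to the
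same mixed fixed point, where a permutation symmetry emerges and the disorder
is perfectly correlated. For $N\ge3$ uniformly repulsive models, the known
pure fixed point is lost as soon as the impurities distinguish between the
models, and the flow ends at $N$ decoupled random Potts models. For $N=2$ the
universality class no longer depends on the sign of the coupling.
\end{quotation}
\vskip .2in

Weak bond disorder acts on two-dimensional phase transitions in two ways. It
changes the universality class of a continuous transition when the Harris
criterion \cite{harris} is met, as the renormalisation group (R.G.) shows for
the $q$-state Potts model \cite{ludwig,dpp}. It also removes the latent heat
of a first order transition \cite{imry,aizenman}. Both effects can be followed
perturbatively in systems of $N$ models coupled through their energies. The
Ising case was treated at one loop in \cite{dotdot,murthy,cardy}, and Cardy
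\cite{cardy} integrated in closed form the flow of one coupling $g$ and one
disorder strength $\Delta$; see \cite{makoudi} for a recent account with a
third parameter. Pujol \cite{pujol} studied the Potts case at two loops with
the same two parameters. For $g>0$ he found a new fixed point which mixes the
models. For $g<0$ he found that disorder is irrelevant if $N>2$, and that the
flow runs away if $N=2$, in apparent conflict with \cite{imry,aizenman}.
Simon \cite{simon1,simon2} allowed two species of models, with up to six
couplings. He found that different species decouple, and reported from a
numerical study that the mixed fixed point is unstable for $N=2$. Lewis and
Simon \cite{lewis} considered an arbitrary coupling matrix, but without
disorder.

Here both the couplings and the covariance of the disorder are arbitrary,
which makes $N^2$ parameters, and we follow the flow globally. We find that the
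rounding seen in \cite{cardy,pujol} occurs for every coupling matrix, and that
the mixed fixed point attracts every unfrustrated network. Both conclusions
of \cite{pujol} for $g<0$, on the other hand, depend on all the models seeing
exactly the same impurities. The R.G. equations are taken from the literature.
Our results, labelled (A) to (E), are proved as statements about these
equations.

We consider $N\ge2$ critical Potts models, which we call colours, with
Hamiltonian
\begin{equation}
H=\sum_i H_{0,i}+\int d^2x\sum_i m_i(x)\,\varepsilon_i(x)
-\int d^2x\sum_{i\ne j}g_{ij}\,\varepsilon_i\varepsilon_j(x),
\qquad \overline{m_i(x)m_j(y)}=2D_{ij}\,\delta(x-y).
\end{equation}
The energy operators $\varepsilon_i$ have dimension $1-\epsilon/2$, so that
$\epsilon=0$ for $q=2$ and $\epsilon=2/5$ for $q=3$. The $m_i$ are Gaussian
with zero mean, which places the system on its self-dual surface. The matrix
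$g$ is symmetric with zero diagonal, and we assume that its graph is
connected. The matrix $D$ is positive semidefinite, and we write $d_i=D_{ii}$.
The model of \cite{pujol} is $g_{ij}=g$, $D_{ij}=\Delta$, for which $D$ has
rank one. A duality transformation of some of the colours multiplies $g_{ij}$
and $D_{ij}$ by $\tau_i\tau_j$, with $\tau_i=\pm1$. We call $g$
\emph{unfrustrated} if such a transformation makes all its entries
non-negative.

For pure models coupled by a symmetric matrix $G$ with zero diagonal, the
two-loop equations are \cite[eq.~(15)]{lewis}
\begin{equation}\label{ls}
\dot G_{\alpha\beta}=\epsilon G_{\alpha\beta}+(G^2)_{\alpha\beta}
-\tfrac12G_{\alpha\beta}\big[(G^2)_{\alpha\alpha}+(G^2)_{\beta\beta}\big]
+G_{\alpha\beta}^3,\qquad\alpha\ne\beta .
\end{equation}
The dot is the derivative with respect to the logarithm $l$ of the scale, and
a factor $4\pi$ is absorbed in the couplings. With $n$ replicas we have
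$G=(g-\diag d_i)\otimes1+D\otimes J_n$, where $J_n$ has all entries equal to
$1$. Since $J_n^2=nJ_n$, the limit $n\to0$ gives
\begin{equation}\label{rg}
\begin{gathered}
\dot D_{ij}=(AD+DA)_{ij}+D_{ij}^3,\qquad
\dot g_{ij}=(A^2)_{ij}+(g_{ij}+D_{ij})^3-D_{ij}^3\quad(i\ne j),\\
A_{ij}=g_{ij}\quad(i\ne j),\qquad
A_{ii}=\tfrac{\epsilon}{2}-d_i-\tfrac12\big[(g^2)_{ii}+2(gD)_{ii}-d_i^2\big].
\end{gathered}
\end{equation}
These reduce to the equations of \cite{pujol} for uniform $g$ and $D$, and to
those of \cite{simon1} for $N=2$. The mixed fixed point of \cite{pujol} is
\begin{equation}\label{mixed}
g_*=\frac{\epsilon^2}{2N}+O(\epsilon^3),\qquad
\Delta_*=\frac{\epsilon}{2}+\frac{(3N-2)\epsilon^2}{4N}+O(\epsilon^3).
\end{equation}

We begin at one loop, where each colour may be given its own
$\epsilon_i\ge0$ \cite{simon2}:
\begin{equation}\label{one}
\dot D=AD+DA,\qquad \dot g_{ij}=(A^2)_{ij}\quad(i\ne j),\qquad
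A=g+\diag(\epsilon_i/2-d_i).
\end{equation}
Let $g_0,D_0$ be the initial values. The idea is to sum chains of couplings
with a separate bubble $t_i$ for each colour. With $T=\diag t_i$, define
\begin{equation}
M=(1-g_0T)^{-1},\qquad K=TM,\qquad R=Mg_0,\qquad E=MD_0M^{\sf T}.
\end{equation}
The matrices $K,R,E$ are symmetric, and $M=1+g_0K=1+RT$. Let $t_i,w_i$ solve
\begin{equation}\label{tw}
\dot t_i=\frac1{w_i},\qquad \dot w_i=-\epsilon_iw_i+2(R_{ii}+E_{ii}),
\qquad t_i(0)=0,\quad w_i(0)=1 .
\end{equation}
Then the solution of (\ref{one}) is
\begin{equation}\label{sol}
g_{ij}=\frac{R_{ij}}{\sqrt{w_iw_j}}\quad(i\ne j),\qquad
D_{ij}=\frac{E_{ij}}{\sqrt{w_iw_j}} .
\end{equation}
To check this, put $P=\diag(1/w_i)$. Then $\dot M=RPM$, and hence
\[
\dot R=RPR,\qquad \dot E=RPE+EPR,\qquad \dot K=M^{\sf T}PM .
\]
Let $\hat R=P^{1/2}RP^{1/2}$ and $\Gamma=\frac12\dot PP^{-1}$. The equation
for $w_i$ says that $\Gamma+\hat R=A$. Therefore $\dot D=AD+DA$, and the
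derivative of $\hat R$ is $A^2-\Gamma^2$, whose off-diagonal part is that of
$A^2$. Summing $\dot w_i/w_i$ over $i$ also gives the first integral
\begin{equation}\label{first}
\sum_i(\ln w_i+\epsilon_il)=2\tr(D_0K)-2\ln\det(1-g_0T).
\end{equation}
For uniform couplings and disorder at $\epsilon=0$, (\ref{sol}) and
(\ref{first}) give $g\propto(\Delta/g)^{(N-2)/N}e^{-2\Delta/Ng}$, the curves of
\cite{cardy}.

A runaway is an approach to a pole of $M$, and the question is whether the
disorder can prevent it. We say that the data are \emph{homogeneous} if the
$\epsilon_i$ are equal and $g_0,D_0$ are invariant under a transitive group of
permutations of the colours. In that case $\gamma>0$ denotes the largest
eigenvalue of $g_0$, and $\Pi$ the projector on its eigenspace. We call the
data \emph{admissible} if, up to duality, one of the following holds:
\begin{itemize}
\item[(a)] $D_0$ is positive definite, and $g_0$ is arbitrary;
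\item[(b)] $g_0$ and $D_0$ have non-negative entries, and $D_0\ne0$;
\item[(c)] the data are homogeneous, and $D_0\Pi\ne0$.
\end{itemize}
Case (a) is the generic one. Case (b) includes the model of \cite{pujol} with
$g>0$, and also a network in which only one colour has impurities.

\statement{A}{For admissible data the solution of (\ref{one}) exists and is
bounded for all $l\ge0$. As $l\to\infty$, $g\to0$ and $d_i\to\epsilon_i/2$.}

Below, $c$ and $C$ denote positive constants independent of $l$. Let $[0,l_*)$
be the maximal interval of existence for (\ref{tw}), and fix
$0<\theta<l_*/3$. The matrices $K$ and $R$ increase with $l$. Hence
$R_{ii}\ge0$, $w_i\ge e^{-\epsilon_il}$, and $K^{-1}=T^{-1}-g_0$ is positive
definite for $l>0$. Let $\mu_i=e_i+Kg_0e_i$ be the $i$-th row of $M$, where
$e_i$ is the $i$-th basis vector. Then
$|\mu_i|\ge M_{ii}=1+R_{ii}t_i\ge1$ and $|R_{ij}|\le C|\mu_i|$.
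Admissibility is used only through the inequality
\begin{equation}\label{nd}
E_{ii}=\mu_i^{\sf T}D_0\mu_i\ge c|\mu_i|^2\qquad(l\ge\theta).
\end{equation}
This is clear in case (a). In case (b), the spectral radius of $g_0T$ is an
eigenvalue, so it stays below $1$, and $M$ has non-negative entries. From
$M=1+Mg_0T$ we get $M_{ij}\ge M_{im}(g_0)_{mj}t_j$. By connectedness, all
entries in a row of $M$ are then comparable for $l\ge\theta$, and
(\ref{nd}) follows from $E_{ii}\ge(D_0)_{jj}M_{ij}^2$. In case (c) all $t_i$
equal some $t<1/\gamma$, and $|\mu_i|^2=\tr M^2/N\le(1-\gamma t)^{-2}$, while
$E_{ii}\ge(1-\gamma t)^{-2}\tr(D_0\Pi)/N$.

Let $\psi(l)=\tr K(l)-\tr K(l-\theta)$. By (\ref{nd}) and (\ref{tw}),
\[
\tr\dot K=\sum_i\frac{|\mu_i|^2}{w_i}\le
C\sum_i\Big(\frac{\dot w_i}{w_i}+\epsilon_i\Big).
\]
Take $l\ge3\theta$. Since $K$ is increasing and $|\mu_i|\ge1$, the values of
$|\mu_i|$ on $[l-2\theta,l]$ differ by at most a factor
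$C[1+\psi(l)+\psi(l-\theta)]$. Integrating (\ref{tw}) over each half of this
interval gives
\begin{equation}\label{window}
w_i(l-\theta)\ge c\min_{[l-2\theta,\,l-\theta]}|\mu_i|^2,\qquad
w_i(l)\le w_i(l-\theta)+C\max_{[l-\theta,\,l]}|\mu_i|^2 .
\end{equation}
Together these estimates yield
\[
\psi(l)\le C+C\ln[1+\psi(l)+\psi(l-\theta)].
\]
The supremum $\Psi$ of $\psi$ on any interval $[2\theta,L]$ with $L<l_*$
therefore obeys $\Psi\le C+C\ln(1+2\Psi)$, with $C$ independent of $L$. Thus
$\psi$ is bounded. Then $M$ cannot diverge at finite $l$, and $l_*=\infty$.

The first inequality in (\ref{window}) now gives $|\mu_i|^2\le Cw_i$.
Consequently $D$ and $\dot K$ are bounded, and $|g_{ij}|\le Cw_j^{-1/2}$.
Positivity of $T^{-1}-g_0$ requires $t_it_j(g_0)_{ij}^2<1$. Each colour has a
neighbour and the $t_i$ increase, so each $t_j$ has a finite limit $t_j^*$.
Since $\dot w_j\ge-\epsilon_jw_j$, we have
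$1/w_j(l)\le e^{\epsilon_j}[t_j(l)-t_j(l-1)]\to0$. This proves $g\to0$.

Finally, $f_i=E_{ii}^{1/2}$ is a Lipschitz function of $l$, because $\dot K$ is
bounded, and $R_{ii}\le C(1+f_i)$. Insert this in
\[
w_i(l)=e^{-\epsilon_il}+2\int_0^le^{-\epsilon_i(l-l')}(R_{ii}+f_i^2)(l')\,dl' .
\]
If $\epsilon_i>0$ we get $w_i=2f_i^2/\epsilon_i+O(1+f_i)$, and if
$\epsilon_i=0$ we get $w_i\ge cf_i^3$. As $w_i\to\infty$, in both cases
$d_i=f_i^2/w_i\to\epsilon_i/2$. This proves (A).

In particular, at one loop every Ashkin-Teller model with non-degenerate
disorder returns to decoupled pure Ising models, whatever its four-spin
couplings. From now on all $\epsilon_i$ equal $\epsilon>0$. Then (A) leaves
undetermined the correlations of the disorder. We define
\[
\rho_{ij}=\frac{D_{ij}}{\sqrt{d_id_j}},\qquad
h_{ij}=\frac{g_{ij}}{\sqrt{d_id_j}},\qquad
S=\diag(1/t_i^*)-g_0\ge0,\qquad k=\dim\ker S .
\]
The integer $k$ does not change if we change $\epsilon$ or multiply $g_0,D_0$
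by a common factor $\lambda$. Indeed, as in \cite{pujol}, the variables
$\lambda t_i$, $e^{\epsilon l}w_i$ and $\lambda(e^{\epsilon l}-1)/\epsilon$
remove both parameters from (\ref{tw}).

\statement{B}{For admissible data, $k\ge1$ and $g=O(1/l)$. Every limit point of
$\rho$ has rank at most $k$. For some weights $c_i>0$, it maximises
$\sum_{ij}c_ic_j(g_0)_{ij}\rho_{ij}$ among positive semidefinite matrices with
unit diagonal. If $k=1$, there are signs $\tau_i$ and a positive function
$h(l)\to0$ such that $\rho_{ij}\to\tau_i\tau_j$ and
$h_{ij}/h\to\tau_i\tau_j$ for $i\neq j$. If $g_0$ is unfrustrated, then $k=1$.}

The maximisation is the semidefinite relaxation \cite{gw} of the ground state
problem for $N$ Ising spins with couplings $c_ic_j(g_0)_{ij}$. It is what
replaces the sign of $g$ in a general network.

For the proof, write $K=(S+\sigma)^{-1}$ with
$\sigma=\diag(1/t_i-1/t_i^*)>0$. We need the fact that $K\sigma=1-KS$ is
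bounded uniformly in $\sigma$, a form of the bound on scaled projections of
\cite{stewart,todd}. To see it, apply Cramer's rule to $(KS)_{jm}$ and expand
in the products $\prod_{i\in I}\sigma_i$. In the denominator, the coefficient
of such a product is the principal minor of $S$ on the complement of $I$, which
is non-negative. In the numerator it is zero or another minor on the same
rows. If a principal minor of $S\ge0$ vanishes, these rows are linearly
dependent, and the other minor vanishes too. So the ratio is bounded.

We have seen that $w_i$ diverges and is comparable to
$|\mu_i|^2=|Ke_i|^2/t_i^2$. Thus $w_i\le C/\sigma_i^2$ for large $l$, and
$\dot\sigma_i=-1/(t_i^2w_i)\le-c\sigma_i^2$, which gives $\sigma_i\le C/l$.
Let $\Pi$ be the projector on $\ker S$. Since $SK$ is bounded and $K=O(l)$,
\begin{equation}\label{K}
K=\Pi K\Pi+O(1),\qquad cl\,\Pi\le K\le Cl .
\end{equation}
Each $\Pi e_i$ is non-zero, for otherwise $Ke_i$ would be bounded. Hence
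$k\ge1$, $w_i$ is of order $l^2$, and $g=O(1/l)$. For homogeneous data it
follows that $t^*=1/\gamma$, so $\Pi$ agrees with its earlier definition.

Along a subsequence on which $K/l\to K_\infty$, the limit of $\rho$ satisfies
$c_i\rho_{ij}c_j=(K_\infty D_0K_\infty)_{ij}$, with $c_i>0$ by (\ref{nd}). This
matrix is annihilated by $S$. For any $\rho'\ge0$ with unit diagonal,
\[
\sum_{ij}c_ic_j(g_0)_{ij}\rho'_{ij}=\sum_i\frac{c_i^2}{t_i^*}
-\sum_{ij}S_{ij}c_i\rho'_{ij}c_j\le\sum_i\frac{c_i^2}{t_i^*},
\]
and equality holds for $\rho'=\rho$. If $k=1$, then (\ref{K}) reads
$K=\kappa vv^{\sf T}+O(1)$, with $\kappa$ of order $l$ and all $v_i\ne0$. Using
$R=g_0+g_0Kg_0$ and $(g_0v)_i=v_i/t_i^*$, we get
\[
R_{ij}\sim\kappa\,\frac{v_iv_j}{t_i^*t_j^*},\qquad
E_{ij}\sim\kappa^2\,(v^{\sf T}D_0v)\,\frac{v_iv_j}{t_i^*t_j^*} .
\]
The claim follows with $\tau_i={\rm sign}\,v_i$ and
$h=1/(\kappa\,v^{\sf T}D_0v)$. If $g_0$ is unfrustrated, the lowest eigenvalue
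of $S$ is simple by the Perron-Frobenius theorem. This proves (B).

For homogeneous data we can also say what happens when admissibility fails.
Here $k$ is the multiplicity of $\gamma$.

\statement{C}{For homogeneous data the flow (\ref{one}) has three possible
outcomes. If $D_0\Pi\ne0$, then $g\to0$ and $\rho$ tends to a multiple of
$\Pi D_0\Pi$. If $D_0\Pi=0$ and $2k>N$, then $D\to0$ and
$g_{ij}\to\epsilon N\Pi_{ij}/(2k-N)$. If $D_0\Pi=0$ and $2k\le N$, then $g$
diverges.}

The first case follows from (A) and (\ref{K}), since $\Pi K\Pi$ is now a
multiple of $\Pi$. In the other two, put $\zeta=1-\gamma t$. The quantities
$E$ and $\tr(D_0K)$ are regular at $\zeta=0$, and $R=\gamma\Pi/\zeta+O(1)$. So
(\ref{first}) and (\ref{sol}) give
\[
\dot\zeta=-e^{\epsilon l}\zeta^{2k/N}\varphi(\zeta),\qquad
g_{ij}=-\frac{\dot\zeta}{\zeta}\,[\Pi_{ij}+O(\zeta)],\qquad D=O(\dot\zeta),
\]
with $\varphi$ smooth and positive on $[0,1]$. The matrix $\Pi$ is not
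diagonal, because $0<\Pi_{ii}=k/N<1$. If $2k<N$, then $\zeta$ vanishes at
finite $l$ and $\dot\zeta/\zeta$ diverges there. If $2k=N$, then
$\dot\zeta/\zeta$ grows like $e^{\epsilon l}$. If $2k>N$, then
$\zeta^{1-2k/N}\sim(2k/N-1)\varphi(0)e^{\epsilon l}/\epsilon$, and
$-\dot\zeta/\zeta\to\epsilon N/(2k-N)$. This proves (C).

The three cases of \cite{pujol} are one example of each outcome. For $g>0$,
$\Pi=J_N/N$ and $D_0\Pi\neq0$. For $g<0$, $\Pi=1-J_N/N$, so that $k=N-1$ and
the common disorder has $D_0\Pi=0$. This gives the pure fixed point
$g=-\epsilon/(N-2)$ for $N>2$, and a runaway for $N=2$.

At one loop, all the points with $g=0$ and $d_i=\epsilon/2$ are fixed. To find
the universality class we must return to (\ref{rg}). We fix the shape
$(\hat g,\hat D)$ of the initial data and take
$(g_0,D_0)=\lambda(\hat g,\hat D)$.

\statement{D}{Let $(\hat g,\hat D)$ be admissible with $k=1$; this covers every
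unfrustrated $\hat g$ with any positive definite $\hat D$. For all
sufficiently small $\epsilon,\lambda>0$, the solution of (\ref{rg}) remains
$O(\lambda+\epsilon)$ and converges to $g_{ij}=\tau_i\tau_jg_*$,
$D_{ij}=\tau_i\tau_j\Delta_*$, with the signs $\tau_i$ of {\rm(B)}.}

By duality we may take all $\tau_i=1$. Let $d=\tr D/N$ and $\omega=(g,D)/d$.
Introduce the time $s$ by $\dot s=d$, $s(0)=0$, and denote its derivative by a
prime. Equations (\ref{rg}) take the form
\[
\omega'=X_1(\omega)+d\,X_2(\omega),\qquad
d'=\epsilon+d\,Y_1(\omega)+d^2Y_2(\omega),
\]
with polynomials $X_p,Y_p$ independent of $\epsilon$. The one-loop curve
$\omega'=X_1(\omega)$ exists for all $s\ge0$ by (A). On any fixed interval
$[0,s_0]$, Gronwall's inequality shows that $d=O(\lambda+\epsilon)$ and that
$\omega$ stays within $O(\lambda+\epsilon)$ of this curve. It remains to
control the flow after $s_0$.

With $r_i=\sum_m h_{im}\rho_{im}d_m$, equations (\ref{rg}) are equivalent to
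\begin{equation}\label{hrho}
\begin{aligned}
\dot h_{ij}&=\sum_mh_{im}d_mh_{mj}-(r_i+r_j)h_{ij}
+h_{ij}\Big[d_id_j(3\rho_{ij}^2+3\rho_{ij}h_{ij}+h_{ij}^2)
-\tfrac12(d_i^2+d_j^2)\Big],\\
\dot\rho_{ij}&=\sum_md_m(h_{im}\rho_{mj}+\rho_{im}h_{mj})-(r_i+r_j)\rho_{ij}
+\rho_{ij}\Big[d_id_j\rho_{ij}^2-\tfrac12(d_i^2+d_j^2)\Big],\\
\dot d_i&=d_i\Big[\epsilon-2d_i+2r_i+2d_i^2
-d_i\sum_md_mh_{im}(h_{im}+2\rho_{im})\Big].
\end{aligned}
\end{equation}
Let $h$ now be the mean of the $h_{ij}$ over $i\ne j$, and put
\[
d_i=d(1+x_i),\qquad h_{ij}=h(1+y_{ij}),\qquad\rho_{ij}=1-z_{ij},
\qquad\xi=(x,y,z).
\]
The plane $\xi=0$ is the model of \cite{pujol}. For small $h$ and $\xi$, and
$d\le\frac23Nh$, expanding (\ref{hrho}) gives
\begin{equation}\label{trans}
\begin{aligned}
x_i'&=-2x_i+O(|x|^2+h|\xi|),\\
y_{ij}'&=-Nh\,y_{ij}+O\big(h(|x|+|z|)+h(h+|y|)|y|\big),\\
z_{ij}'&=-(2Nh-2d)z_{ij}+O(h|\xi||z|+h|x|^2),
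\end{aligned}
\end{equation}
and
\begin{equation}\label{base}
\begin{aligned}
(\ln h)'&=-Nh+d(1+h)(2+h)+O(h|\xi|),\\
d'&=\epsilon-2d+2d^2+(N-1)dh(2-2d-dh)+O(d|\xi|).
\end{aligned}
\end{equation}
For the equation of $y$ we used
\[
\sum_mh_{im}h_{mj}-h_{ij}\sum_m(h_{im}+h_{jm})=h^2[-N-2Ny_{ij}+O(|y|^2)].
\]
In $\rho_{ij}'$, the terms containing $h$ vanish identically at $z=0$, and the
remaining term is then $-\frac12d(x_i-x_j)^2$. At linear order the
contributions $z_{im}-z_{jm}$, $m\neq i,j$, cancel between the two sums.

Let $C\ge1$ bound the constants in (\ref{trans}), for Euclidean norms, and set
\[
V=|y|+4C|z|+\frac{|x|}{4C}.
\]
Since $2Nh-2d\ge\frac23Nh$, there is a small $\eta>0$, depending only on $N$,
such that $V,h\le\eta$ and $d\le\frac23Nh$ imply
\begin{equation}\label{ineq}
V'\le-\tfrac12hV,\qquad |d'-\epsilon+2d|\le\frac{d}{20},\qquad
|(\ln h)'+Nh-2d|\le\frac{Nh}{40}.
\end{equation}
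By (A) and (B) we can choose $s_0$ so that the one-loop curve has $V<\eta/2$
and $0<h<\eta/2$ on $[s_0-2,s_0]$. For small $\lambda$ and $\epsilon$, the
inequalities (\ref{ineq}) then hold on this interval for the two-loop
trajectory, and the second of them gives $d(s_0)>0.47\epsilon$. Let
$b(s)=d(s_0)e^{s_0-s}$ and $\bar d=0.52\epsilon+b$. We claim that for
$s\ge s_0$
\begin{equation}\label{trap}
V\le\eta,\qquad 0.47\epsilon\le d\le\bar d,\qquad
\tfrac32\bar d\le Nh\le N\eta .
\end{equation}
This holds at $s_0$, where $\bar d=O(\lambda+\epsilon)$ is much smaller than
$h$. The bounds on $V$ and $d$, and the upper bound on $h$, are preserved
directly by (\ref{ineq}). On the last boundary, $Nh=\frac32\bar d$, we have
\[
\big(\ln(h/\bar d)\big)'\ge-1.54\,(0.52\epsilon+b)+0.94\epsilon+b/\bar d>0,
\]
because $\bar d<1/2$. So (\ref{trap}) holds for all $s\ge s_0$. In particular
$Nh\ge0.78\epsilon$, and $\xi\to0$ exponentially.

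At $\xi=0$, the Jacobian of (\ref{base}) in the variables $(\ln h,d)$ is
\[
\begin{pmatrix}-Nh\,(1+O(\eta))&2+O(\eta)\\ O(\eta h)&-2+O(\eta)\end{pmatrix}
\]
on the rectangle $\epsilon/2N\le h\le\eta$, $0\le d\le\eta$. For $\eta$ small,
this field contracts the distance $|\delta\ln h|+2|\delta d|$ at a rate at
least $\epsilon/2N$. The rectangle contains both the trajectory and the fixed
point (\ref{mixed}), and the terms in $\xi$ decay exponentially. The
trajectory therefore converges to (\ref{mixed}), which proves (D).

Thus, for example, a chain of layers with unequal nearest neighbour couplings
and independent impurities ends in the class of the fully symmetric model with
common impurities.

We next consider uniform repulsion, with $N\ge3$. At the pure fixed point
$g=-\epsilon/(N-2)$, the matrix $A$ has, at leading order, the eigenvalue
$-\epsilon N/[2(N-2)]$ on the uniform vector and $+\epsilon N/[2(N-2)]$ on its
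orthogonal complement. By (\ref{rg}), common disorder is irrelevant, as found
in \cite{pujol}. Disorder which distinguishes between the colours is instead
relevant, with eigenvalue $\epsilon N/(N-2)$. The flow which it starts can be
followed to its end.

\statement{E}{Let $N\ge3$ and let all $\hat g_{ij}$ be equal and negative. Let
$\hat D$ be invariant under permutations of the colours and not a multiple of
$J_N$. For all sufficiently small $\epsilon,\lambda>0$, the solution of
(\ref{rg}) remains $O(\lambda+\epsilon)$ and converges to $g=0$,
$D_{ij}=\delta_{ij}[\epsilon/2+\epsilon^2/4+O(\epsilon^3)]$. This point
describes $N$ independent random Potts models.}

All $h_{ij}$ now equal $h$ and all $\rho_{ij}$ equal $\rho$, for $i\ne j$.
Equations (\ref{hrho}) become
\begin{align*}
h'&=h\big[(N-2-2(N-1)\rho)h+d(3\rho^2-1+3\rho h+h^2)\big],\\
\rho'&=(1-\rho)\big[2h(1+(N-1)\rho)-d\rho(1+\rho)\big],\\
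d'&=\epsilon-2d+2d^2+(N-1)dh(2\rho-2d\rho-dh).
\end{align*}
The sign of $h$ is conserved. By (C), the one-loop curve has $h\to0$ and
$\rho\to-1/(N-1)$. As in the proof of (D), the two-loop trajectory therefore
enters the region
\[
-\eta\le h<0,\qquad-\frac{1.05}{N-1}\le\rho\le\frac15 ,
\]
with $d=O(\lambda+\epsilon)$. There $d'=\epsilon-2d(1+O(\eta))$, so $d$ remains
$O(\lambda+\epsilon)$ and bounded away from zero. In this region
$N-2-2(N-1)\rho>0$ and $3\rho^2-1<-1/6$, so that $(\ln|h|)'\le-d/10$ for small
$\eta$. At either end of the interval of $\rho$, both terms of $\rho'$ point
inwards. The region is thus invariant, and $h\to0$. Then
$\rho'=-d\rho(1-\rho^2)+O(|h|)$ gives $\rho\to0$, and $d$ tends to the small
root of $\epsilon-2d+2d^2$. This proves (E).

Any finite number of further loops changes in (D) and (E) only the higher order
terms of the fixed point values. In minimal subtraction, the $p$-loop term is a
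homogeneous polynomial of degree $p+1$ which does not contain $\epsilon$. The
subspace $g=0$ is invariant at every order, since there the replicas of each
colour can be permuted separately. So is the plane $\xi=0$, where the colours
of each replica can be permuted separately, and so is the line of independent
models. Terms with $p\ge3$ therefore add $O(d^2|\xi|)$ to (\ref{trans}),
$O(d^2)$ to $(\ln|h|)'$ and $(\ln d)'$, and $O(d^2(|\rho|+|h|))$ to $\rho'$ in
the proof of (E). The estimates above absorb these terms.

The classes reached in (D) and (E) are already distinct at order $\epsilon^2$.
Coupling one extra model infinitesimally in (\ref{ls}) shows that the
dimensions of the energy operators are the eigenvalues of $1-A$. At the mixed
point, $\dot D=0$ implies that $A$ has the eigenvalue $-\Delta_*^2/2$ on the
uniform vector. Its other eigenvalues are lower by $Ng_*$. This gives
\begin{equation}\label{dims}
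\Delta_\varepsilon^{\rm sym}=1+\frac{\epsilon^2}{8}+O(\epsilon^3),\qquad
\Delta_\varepsilon^{\rm odd}=1+\frac{5\epsilon^2}{8}+O(\epsilon^3).
\end{equation}
The first value is that of \cite{pujol}. The second belongs to the $N-1$
differences $\varepsilon_i-\varepsilon_j$. For independent random models all
$N$ dimensions take the first value.

The same eigenvalues give a larger family of stable points. Divide the colours
into blocks with no coupling or correlation between them. Put each block at its
own mixed point, with arbitrary signs $\tau_i$, or at the random Potts point if
it has a single colour. Each block is linearly stable, by (\ref{trans}) and
(\ref{base}) or by the equation for $d$ alone. Between two blocks with matrices
$A_1$ and $A_2$, the linearised equations are
\[
\delta\dot g=A_1\,\delta g+\delta g\,A_2,\qquad
\delta\dot D=A_1\,\delta D+\delta D\,A_2+O(\delta g).
\]
By (\ref{dims}), $A_1$ and $A_2$ are negative definite. So for small
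$\epsilon$, every signed partition of the colours gives a fixed point which is
stable in all $N^2$ directions. This also shows that the threshold for
$\epsilon$ in (D) must depend on the shape of the data. At fixed $\epsilon$, a
sufficiently weak attraction does not lock independent random models.

The case $N=2$ can now be settled. Any $g\ne0$ is unfrustrated, so (D) applies
to both signs whenever $D_0$ is positive definite. For $g<0$ the flow ends at
$g=-g_*$, $D_{12}=-\Delta_*$, which is the dual of the point reached for $g>0$.
The runaway found in \cite{pujol} is the borderline case $2k=N$ of (C), and it
needs disorder with no component along $\varepsilon_1-\varepsilon_2$. This has
a simple interpretation. The pure theory is massive \cite{vays}, and for $g<0$
its coexisting phases should have opposite values of
$\varepsilon_1-\varepsilon_2$ and the same value of
$\varepsilon_1+\varepsilon_2$. Common impurities then favour neither phase, and
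the argument of \cite{imry} does not apply to them.

Statement (D) also shows that the mixed point is stable for $N=2$ and small
$\epsilon$. The opposite numerical finding of \cite{simon1} concerns $q=3$ and
$4$, and the two are compatible. For $N=2$ and $\xi=0$, a fixed point of
(\ref{base}) with $h>0$ requires
\[
\epsilon=\frac{4h(2-h)}{(1+h)^2(2+h)^2}\le\frac{4h}{(1+2h)(2+3h)}<0.3 .
\]
At $\epsilon=2/5$ the truncated equations thus have no such point, and they
cannot be used to test its stability.

To summarise, we have followed the R.G. flow of coupled random Potts models
without assuming any symmetry between them. At one loop, non-degenerate
disorder turns back the runaway for every $N$ and every coupling matrix, which
is the R.G. counterpart of \cite{aizenman}. For homogeneous networks we
obtained a necessary and sufficient condition for this to happen. At two loops,
all unfrustrated networks with such disorder share one universality class.
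Uniformly repulsive models with $N\ge3$ decouple, and the class of two models
does not depend on the sign of their coupling.

The two-loop results are asymptotic in $\epsilon$, and we do not claim that
they hold at $q=3$. We have not determined the final point of the two-loop flow
for frustrated networks with $k\ge2$, apart from case (E), nor whether the
signed partitions exhaust the stable fixed points.

\end{document}
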